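\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Prefix Form of the Kadison--Singer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the signs in Weaver's form of the Kadison--Singer theorem can be
  chosen to make every partial sum small. The bound depends on neither the
  dimension nor the number of terms, and is optimal up to a logarithm. We extend
  it to several orderings at once, and determine when a sequence of vectors can
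  be halved with small relative error at every stage.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of numbers in $[0,\delta]$ can always be given signs which keep all of
its partial sums in $[-\delta,\delta]$: at each step, choose the sign which points
back towards zero. For the \emph{last} partial sum there is a celebrated
operator analogue. Call a countable family $(A_i)$ of positive operators on a
separable Hilbert space a \emph{$\delta$-system} if
\[
  \sum_i A_i \le I \qquad\text{and}\qquad \tr A_i\le\delta \text{ for all } i.
\]
Weaver \cite{Weaver} reformulated the Kadison--Singer Problem as a question about
$\delta$-systems of rank one operators. Marcus, Spielman, and Srivastava
\cite{MSS} solved it, and their theorem gives signs $\e_i=\pm1$ with
$\|\sum\e_iA_i\|=O(\sqrt\delta)$. But signs which balance the whole sum may leave
a partial sum of norm $1/2$ (Example~\ref{checkpoints}). The prefix form of the
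problem asks whether the signs can be chosen so that
\begin{equation}\label{prefix}
  \sup_t\Big\|\sum_{i\le t}\e_iA_i\Big\|
\end{equation}
tends to zero with $\delta$, uniformly in the dimension and the number of terms.

We shall show that they can. For $0<\delta\le1$ there are signs for which
\eqref{prefix} is at most
\[
  7\sqrt\delta\,\log_2(16/\delta).
\]
The factor $\sqrt\delta$ is necessary (Example~\ref{lower-bound}); we do not know
whether the logarithm is. More generally, one choice of signs serves for all
intersections of initial segments of $m$ different orderings
(Theorem~\ref{corners}). For a fixed tolerance this gives partitions into the
optimal number of parts, up to a constant factor (Corollary~\ref{partitions}). We
also treat sequences whose sum is unbounded. Such a sequence can be halved with
small \emph{relative} error at every stage precisely when each term is small
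compared with the sum accumulated so far (Theorem~\ref{relative}).

The idea comes from Orr's description of the maximal ideals of nest algebras
\cite{Orr}. His argument combines two facts: compression to an interval of a nest
is a homomorphism of the nest algebra, and the theorem of \cite{MSS} can be
applied to a triangular operator without leaving that algebra. We use the first
fact to encode all the partial sums in a few fixed triangular operators, and then
apply the theorem of \cite{MSS} once, to those operators. The obvious candidate,
the triangular part of the Gram matrix, is not uniformly bounded \cite{KP}. We
work instead with its resolvents, which are.

Bounding signed partial sums is a classical problem of discrepancy theory
\cite{BG,Banaszczyk}, and \eqref{prefix} is its natural form in the setting of
Kadison--Singer. We do not know of a place where this form has been posed in
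print, and as far as we are aware it has been open. For $n$ terms in dimension
$d$, the theorem of B\'ar\'any and Grinberg \cite{BG} bounds \eqref{prefix} by
$2d^2\delta$, and random signs give $O(\sqrt{\delta\log d}+\delta\log d)$
\cite{Tropp}. The closest work is on simultaneous versions of Kadison--Singer, by
Ravichandran and Srivastava \cite{RS} and by Bownik \cite{Bownik}. These handle
$k$ constraints at the cost of a factor $\sqrt k$, or infinitely many under a
summability condition. Applied to dyadic intervals, Bownik's block diagonal
theorem gives $O(\sqrt\delta\log^{3/2}n)$. The only earlier bound we know which is
free of both $n$ and $d$ is $\frac12+O(\sqrt\delta)$, which follows from
\cite{MSS} by positivity alone.

We end this section with some notation. Let $e_1,\ldots,e_n$ be the standard basis
of $\C^n$ and let $P_t$ be the projection onto the span of $e_1,\ldots,e_t$, with
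$P_0=0$. These projections form a nest, whose nest algebra is the algebra $T_n$ of
upper triangular matrices (see \cite{Davidson}). Thus $XP_t=P_tXP_t$ for
$X\in T_n$, and compression to the range of $P_t$ preserves products and inverses
in $T_n$. We write $vv^*$ for the operator $x\mapsto\langle x,v\rangle v$. The
\emph{rows} of an operator $V:\HH\to\C^n$ are the vectors $v_i=V^*e_i$, so that
$V^*DV=\sum d_iv_iv_i^*$ when $D$ is diagonal with entries $d_i$. Finally, put
\[
  \lambda(\delta):=\log_2(16/\delta).
\]

\section{Examples}

The first two examples show what can be hoped for, and why the problem does not
reduce to a bounded number of partial sums. The third shows the mechanism of the
proof in dimension one.

\begin{example}\label{lower-bound}
  This is a standard example. Let $f_0,\ldots,f_n$ be orthonormal and put
  $v_i=(f_0+f_i)/\sqrt{n+1}$ for $1\le i\le n$. The Gram matrix of these vectors
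  has norm one, so $(v_iv_i^*)$ is a $\delta$-system with $\delta=2/(n+1)$. For
  any signs,
  \[
    \Big\|\sum_i\e_iv_iv_i^*f_0\Big\|
    =\frac1{n+1}\Big\|\sum_i\e_i(f_0+f_i)\Big\|
    \ge\frac{\sqrt n}{n+1}\ge\frac{\sqrt\delta}2 .
  \]
\end{example}

\begin{example}\label{checkpoints}
  Let $k$ be even and $\delta=1/k$. In dimension $d$, list the operator
  $\delta e_1e_1^*$ a total of $k$ times, then $\delta e_2e_2^*$ a total of $k$
  times, and so on. Given fewer than $d$ values of $t$, one of these $d$ runs has
  none of them in its interior. Give the first half of that run the sign $+$ and
  the second half the sign $-$, and alternate signs on the other runs. The total
  is zero and the chosen partial sums have norm at most $\delta$, yet another
  partial sum has norm $1/2$.
\end{example}

In dimension one we could divide the indices into dyadic intervals according to
accumulated mass, as in the proof of the Rademacher--Menshov theorem.
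Example~\ref{checkpoints} shows that in higher dimensions different directions
accumulate mass at different times. When the $A_i$ do not commute we cannot treat
the directions separately, and so we need an algebraic substitute for dyadic
intervals.

\begin{example}
  Let $V:\C\to\C^n$ have all its entries equal to $\sqrt\delta$. Let $T\in T_n$
  have entries $\delta/2$ on the diagonal and $\delta$ above it, so that
  $T+T^*=VV^*$. For $\eta\ge\delta$, the $i$th entry of $\eta(\eta+T)^{-1}P_tV$ is
  zero when $i>t$, and is
  \[
    \frac{\eta\sqrt\delta}{\eta+\delta/2}
    \Big(\frac{\eta-\delta/2}{\eta+\delta/2}\Big)^{t-i}
  \]
  when $i\le t$. So the resolvent picks out roughly the last $\eta/\delta$ terms
  before $t$, which have mass $\eta$. The same resolvent does this for every $t$.
\end{example}

\section{The Main Theorems}

The only deep result we need is the following. It was proved in \cite{MSS} for
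matrices of rank one. The rank restriction was removed by M.~B.~Cohen,
Br\"and\'en, and Bownik; see \cite[Theorem 1.1]{Bownik} for this statement and its
history.

\begin{theorem}\label{mss}
  Let $X_1,\ldots,X_n$ be independent random positive semidefinite matrices, each
  taking finitely many values. Suppose $\sum\mathbb{E}X_i\le I$ and
  $\mathbb{E}\tr X_i\le\gamma$ for all $i$. Then
  $\|\sum X_i\|\le(1+\sqrt\gamma)^2$ with positive probability.
\end{theorem}

We use it through a well-known consequence.

\begin{lemma}\label{whole-sum}
  Let $\delta>0$. For every finite $\delta$-system $(A_i)$ on a finite dimensional
  space there are signs with $\|\sum\e_iA_i\|\le4\sqrt\delta$.
\end{lemma}

\begin{proof}
  We may assume $\delta<1/16$, since otherwise any signs will do. Take independent
  uniform signs and put $X_i=(1+\e_i)A_i\oplus(1-\e_i)A_i$. With
  $B=I-\sum A_i$, add to the list $N$ constant matrices equal to
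  $(B\oplus B)/N$, where $N$ is large enough that their traces are at most
  $2\delta$. The sum of the whole list is
  $(I+\sum\e_iA_i)\oplus(I-\sum\e_iA_i)$, and its expectation is the identity.
  Theorem~\ref{mss} gives signs with
  $\|\sum\e_iA_i\|\le2\sqrt{2\delta}+2\delta\le4\sqrt\delta$.
\end{proof}

The triangular part of a positive matrix has positive real part. This observation
is familiar from the theory of triangular models \cite{GK}, and it is responsible
for both of the next estimates.

\begin{lemma}\label{resolvents}
  Let $V:\HH\to\C^n$ have rows $v_i$, and let $T\in T_n$ be the matrix with real
  diagonal such that $T+T^*=VV^*$. For $\eta>0$ put $Y_\eta=T(\eta+T)^{-1}$. Then
  \begin{enumerate}
    \item $\|Y_\eta\|\le1$ and $\|Y_\eta^*e_i\|^2\le\|v_i\|^2/(2\eta)$ for all $i$;
    \item $\|\eta(\eta+T)^{-1}P_tV\|^2\le\eta/2$ for all $t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
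  The diagonal entries of $T$ are $\|v_i\|^2/2$, so $\eta+T$ is invertible in
  $T_n$. Write $Y=Y_\eta$. Then
  \[
    (\eta+T)(Y+Y^*-2YY^*)(\eta+T)^*
    =T(\eta+T^*)+(\eta+T)T^*-2TT^*=\eta VV^*\ge0,
  \]
  and so $YY^*\le(Y+Y^*)/2$. Taking norms gives $\|Y\|\le1$. Since the diagonal is
  multiplicative on $T_n$, comparing diagonal entries gives
  \[
    \|Y^*e_i\|^2\le\frac{\|v_i\|^2/2}{\eta+\|v_i\|^2/2}\le\frac{\|v_i\|^2}{2\eta}.
  \]

  For (2), let $S=P_tTP_t$. Because $T$ is triangular,
  $(\eta+T)^{-1}P_t=(\eta+S)^{-1}P_t$. Also $(P_tV)(P_tV)^*=S+S^*$, and therefore
  \[
    2\eta(P_tV)(P_tV)^*=(\eta+S)(\eta+S)^*-(\eta-S)(\eta-S)^*\le(\eta+S)(\eta+S)^*.
  \]
  Hence $\|(\eta+S)^{-1}P_tV\|^2\le1/(2\eta)$, which is (2).
\end{proof}

We can now factor all the truncations of $V$, up to a small error, through a
single contraction whose rows are not much longer than those of $V$. For the use
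of factorizations to bound the discrepancy of set systems, compare \cite{MNT}.

\begin{lemma}\label{factorization}
  Let $V:\HH\to\C^n$ be a contraction and let $L$ be a positive integer. There is
  a contraction $R:(\C^n)^L\to\C^n$ with
  \[
    \|R^*e_i\|^2\le\frac L4\|V^*e_i\|^2\qquad(1\le i\le n)
  \]
  such that for every $t$ we can write
  \[
    P_tV=RC+E,\qquad \|C\|\le(2L)^{1/2},\qquad\|E\|\le2^{-L/2}.
  \]
\end{lemma}

\begin{proof}
  Take $T$ as in Lemma~\ref{resolvents}. For $0\le k<L$ let $\eta_k=2^{-k}$ and
  $R_k=2^{-(k+1)/2}Y_{\eta_k}$, and let $R=[\,R_0\ \cdots\ R_{L-1}\,]$. By
  Lemma~\ref{resolvents}(1) we have $RR^*\le\sum_k2^{-k-1}I\le I$, and
  $\|R_k^*e_i\|^2\le\|V^*e_i\|^2/4$ for each $k$. So $R$ is a contraction with rows
  of the stated size.

  Fix $t$ and put $E_k=\eta_k(\eta_k+T)^{-1}P_tV$, so that
  $\|E_k\|^2\le2^{-k-1}$ by Lemma~\ref{resolvents}(2). The identity
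  \[
    \eta(\eta+T)^{-1}-\eta'(\eta'+T)^{-1}
    =(\eta-\eta')\,T(\eta'+T)^{-1}(\eta+T)^{-1},
  \]
  with $\eta=\eta_{k-1}$ and $\eta'=\eta_k$, shows that
  $E_{k-1}-E_k=\frac12Y_{\eta_k}E_{k-1}$. Also $P_tV-E_0=Y_{\eta_0}P_tV$. Adding
  these equations,
  \[
    P_tV=Y_{\eta_0}P_tV+\frac12\sum_{k=1}^{L-1}Y_{\eta_k}E_{k-1}+E_{L-1}
        =\sum_{k=0}^{L-1}R_kC_k+E_{L-1},
  \]
  where $C_0=\sqrt2\,P_tV$ and $C_k=2^{(k-1)/2}E_{k-1}$ for $k\ge1$. Let $C$ be the
  column with entries $C_k$ and let $E=E_{L-1}$. Then
  $\|C\|^2\le2+(L-1)/2\le2L$ and $\|E\|^2\le2^{-L}$.
\end{proof}

Since $R$ is again a contraction, the lemma can be applied to it with the basis in
a different order. This leads to the following sets.

\begin{definition}
  Let $<_1,\ldots,<_m$ be linear orders on a set $\I$, where $m\ge1$. A
  \emph{corner} is a set $Q_1\cap\cdots\cap Q_m$ in which each $Q_j$ is an initial
  segment for $<_j$, possibly empty or all of $\I$. A \emph{box} is defined in the
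  same way with intervals in place of initial segments.
\end{definition}

When $m=1$ the corners are just the prefixes. The indicator function of a box is a
signed sum of $2^m$ indicator functions of corners, so each estimate below for
corners holds for boxes with an extra factor $2^m$.

\begin{theorem}\label{corners}
  Let $0<\delta\le1$, let $(A_i)_{i\in\I}$ be a $\delta$-system on $\HH$, and let
  $m$ linear orders on $\I$ be given. There are signs $\e_i$ such that, for every
  corner $Q$,
  \[
    \Big\|\sum_{i\in Q}\e_iA_i\Big\|\le7\sqrt\delta\,\lambda(\delta)^m .
  \]
\end{theorem}

\begin{proof}
  Suppose first that $\I$ is finite and $\HH$ is finite dimensional. Write
  $A_i=\sum_{a\in J_i}v_av_a^*$, where the $J_i$ are disjoint finite sets, and let
  $J$ be their union. Lift each order to $J$ by arranging the sets $J_i$ one after
  another in that order. Initial segments of $\I$ then lift to initial segments of
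  $J$. Let $V:\HH\to\C^J$ have rows $v_a$. It is a contraction, because
  $V^*V=\sum A_i$. Put
  \[
    L=\max\{4,\lceil\log_2(1/\delta)\rceil\},
  \]
  so that $2^{-L}\le\delta$ and $4\le L\le\lambda(\delta)$.

  Let $V_0=V$. For $j=1,\ldots,m$ let $V_j$ be the contraction obtained by applying
  Lemma~\ref{factorization} to $V_{j-1}$, with the basis of $\C^J$ in the $j$th
  order. Put $R=V_m$. Then
  \begin{equation}\label{rows}
    \|R^*e_a\|^2\le(L/4)^m\|v_a\|^2\qquad(a\in J).
  \end{equation}

  Let $Q=Q_1\cap\cdots\cap Q_m$ be a corner, and let $\Pi_j$ be the diagonal
  projection of $\C^J$ corresponding to the lift of $Q_j$. The lemma gives
  $\Pi_jV_{j-1}=V_jC'+E'$ with $\|C'\|\le(2L)^{1/2}$ and $\|E'\|\le\sqrt\delta$. So
  if $\Pi_{j-1}\cdots\Pi_1V=V_{j-1}C+E$, then
  \[
    \Pi_j\cdots\Pi_1V=V_j(C'C)+(E'C+\Pi_jE).
  \]
  Starting from $C=I$ and $E=0$, we obtain by induction
  \begin{equation}\label{corner-factorization}
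    \Pi_m\cdots\Pi_1V=RC+E,
  \end{equation}
  where
  \[
    \|C\|\le(2L)^{m/2},\qquad
    \|E\|\le\sqrt\delta\sum_{j=0}^{m-1}(2L)^{j/2}\le\sqrt\delta\,(2L)^{m/2}.
  \]

  The operator $R$ does not depend on $Q$, and we use it to choose the signs. Let
  $W=2^{-1/2}[\,V\ \ R\,]$, which is a contraction, and let $w_a$ be its rows. The
  operators $B_i=\sum_{a\in J_i}w_aw_a^*$ have sum $W^*W\le I$, and by
  \eqref{rows},
  \[
    \tr B_i\le\tfrac12\big(1+(L/4)^m\big)\tr A_i\le(L/4)^m\delta .
  \]
  By Lemma~\ref{whole-sum} there are signs with
  $\|\sum\e_iB_i\|\le4(L/4)^{m/2}\sqrt\delta$. Let $D$ be the diagonal unitary on
  $\C^J$ which equals $\e_i$ on $J_i$. Then $\sum\e_iB_i=W^*DW$, and $V^*DR$ is an
  off-diagonal block of $2W^*DW$. Thus
  \[
    \|V^*DR\|\le8(L/4)^{m/2}\sqrt\delta .
  \]
  Now \eqref{corner-factorization} shows that for every corner $Q$,
  \begin{align*}
    \Big\|\sum_{i\in Q}\e_iA_i\Big\|
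    &=\|V^*D\,\Pi_m\cdots\Pi_1V\|\le\|V^*DR\|\,\|C\|+\|E\|\\
    &\le9(L/4)^{m/2}(2L)^{m/2}\sqrt\delta
     =9\cdot2^{-m/2}L^m\sqrt\delta\le7\sqrt\delta\,\lambda(\delta)^m .
  \end{align*}

  In general, choose finite sets $\I_k$ increasing to $\I$ and finite dimensional
  subspaces $\HH_k$ increasing to a dense subspace of $\HH$. Let $\e^{(k)}$ be
  signs obtained as above for the compressions to $\HH_k$ of the $A_i$ with
  $i\in\I_k$. After passing to a subsequence, $\e_i^{(k)}\to\e_i$ for every $i$. If
  $Q$ is a corner of $\I$ then $Q\cap\I_k$ is a corner of $\I_k$. For a unit vector
  $x\in\bigcup\HH_k$ we have $\sum_i\langle A_ix,x\rangle\le1$, so by dominated
  convergence
  \[
    \sum_{i\in Q\cap\I_k}\e_i^{(k)}\langle A_ix,x\rangle
    \longrightarrow\sum_{i\in Q}\e_i\langle A_ix,x\rangle .
  \]
  The bound therefore passes to the self-adjoint operator $\sum_{i\in Q}\e_iA_i$.
\end{proof}

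Repeated halving, as used by Nitzan, Olevskii, and Ulanovskii \cite{NOU}, now gives
partitions into many parts.

\begin{corollary}\label{partitions}
  For each $m$ there is a constant $K_m$ with the following property. In the
  setting of Theorem~\ref{corners}, let $r$ be a power of two such that
  $r\delta\le1$ and
  \[
    \theta:=K_m\sqrt{r\delta}\,\lambda(r\delta)^m\le1 .
  \]
  Then $\I$ can be partitioned into $r$ sets such that, for each of these sets $S$
  and each corner $Q$,
  \[
    \Big\|r\sum_{i\in S\cap Q}A_i-\sum_{i\in Q}A_i\Big\|\le\theta .
  \]
\end{corollary}

\begin{proof}
  Let $K_m=14\sum_{j\ge2}2^{-j/2}(j+1)^m$ and $r=2^q$. For $0\le k<q$ put
  $\delta_k=2^{k-1}\delta$ and $\theta_k=14\sqrt{\delta_k}\,\lambda(\delta_k)^m$.
  With $j=q-k+1$ we have $\delta_k=2^{-j}r\delta$ and
  $\lambda(\delta_k)=\lambda(r\delta)+j\le(j+1)\lambda(r\delta)$. Hence
  $\sum_{k<q}\theta_k\le\theta\le1$.

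  Suppose $k<q$ and $\I$ has been partitioned into $2^k$ sets $S$ satisfying
  \[
    \Big\|2^k\sum_{i\in S\cap Q}A_i-\sum_{i\in Q}A_i\Big\|\le\sum_{l<k}\theta_l
  \]
  for all corners $Q$. This is trivial when $k=0$. Taking $Q=\I$ shows that
  $(2^{k-1}A_i)_{i\in S}$ is a $\delta_k$-system. Apply Theorem~\ref{corners} to it
  and split $S$ into $S^+$ and $S^-$ according to the signs. Then
  \[
    2^{k+1}\sum_{i\in S^\pm\cap Q}A_i-2^k\sum_{i\in S\cap Q}A_i
    =\pm2^k\sum_{i\in S\cap Q}\e_iA_i,
  \]
  and the right side has norm at most $\theta_k$. This completes the induction.
\end{proof}

For fixed $m$ and a fixed tolerance, the corollary allows $r$ to be of order
$1/\delta$. No more is possible, for if some $A_i$ has norm $\delta$ then the
conclusion forces $r\delta\le1+\theta$.

We turn to relative errors. Let $M_0$ be a positive invertible operator on $\HH$,
let $v_1,v_2,\ldots$ be any finite or infinite sequence of vectors, and put
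\[
  M_t=M_0+\sum_{i\le t}v_iv_i^*,\qquad \ell_t=\langle M_t^{-1}v_t,v_t\rangle .
\]
The numbers $\ell_t$ are essentially the online leverage scores of Cohen, Musco,
and Pachocki \cite{CMP}, who used them to approximate the sums $M_t$ by
subsequences with varying weights. We want all the weights to be equal. The
difficulty is that the normalization $M_t^{-1/2}$ changes with $t$, and a second
triangular operator removes this dependence.

\begin{lemma}\label{cholesky}
  Suppose $M_0=I$, and let $V:\HH\to\C^n$ have rows $v_1,\ldots,v_n$. There is a
  contraction $W$ on $\C^n$ with $\|W^*e_i\|^2\le\ell_i/2$ for all $i$, such that
  for every $1\le t\le n$ there is a contraction $C:\HH\to\C^n$ with
  \[
    P_tVM_t^{-1/2}=2P_tWC .
  \]
\end{lemma}

\begin{proof}
  Take the Cholesky factorization $I+VV^*=F^*F$, where $F\in T_n$ has positive
  diagonal. Let $Z=F^{-1}=(z_{ij})$, which is a contraction since $F^*F\ge I$. Put
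  \[
    H=2I-Z-Z^*,\qquad W=\tfrac12H^{1/2}.
  \]
  As $0\le H\le4I$, the operator $W$ is a contraction.

  Write $F_t,Z_t,H_t$ for the compressions to the range of $P_t$, and regard
  $V_t=P_tV$ as a map into that range. By triangularity $I+V_tV_t^*=F_t^*F_t$ and
  $F_t^{-1}=Z_t$. Since $M_t=I+V_t^*V_t$, it follows that
  \begin{equation}\label{leverage}
    V_tM_t^{-1}V_t^*=I-(I+V_tV_t^*)^{-1}=I-Z_tZ_t^*.
  \end{equation}
  The last row of $Z_t$ has only its diagonal entry, so the last diagonal entry of
  \eqref{leverage} reads $\ell_t=1-z_{tt}^2$. As $0<z_{tt}\le1$, we get
  \[
    \|W^*e_t\|^2=(1-z_{tt})/2\le\ell_t/2 .
  \]
  Finally,
  \[
    H_t-(I-Z_tZ_t^*)=(I-Z_t)(I-Z_t)^*\ge0 .
  \]
  By \eqref{leverage} this says that
  \[
    (P_tVM_t^{-1/2})(P_tVM_t^{-1/2})^*\le(2P_tW)(2P_tW)^*,
  \]
  and Douglas's lemma \cite{Douglas} supplies $C$.
\end{proof}

\begin{theorem}\label{relative}
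  With $M_t$ and $\ell_t$ as above, suppose $\ell_t\le\delta$ for all $t$, where
  $0<\delta\le1$. Then there are signs such that
  \begin{equation}\label{relative-bound}
    -\theta M_t\le\sum_{i\le t}\e_iv_iv_i^*\le\theta M_t\qquad\text{for all }t,
  \end{equation}
  with $\theta=28\sqrt\delta\,\lambda(\delta)$. Conversely, if
  \eqref{relative-bound} holds for some signs and some $\theta\ge0$, then
  $\ell_t\le2\theta$ for all $t$.
\end{theorem}

\begin{proof}
  Replacing $v_i$ by $M_0^{-1/2}v_i$ changes neither the numbers $\ell_t$ nor the
  conclusion, so we may assume $M_0=I$. Each inequality in \eqref{relative-bound}
  involves only finitely many signs, so by compactness we may also assume that the
  sequence has finite length $n$.

  Take $W$ from Lemma~\ref{cholesky}, with rows $w_i$. Then $(w_iw_i^*)$ is a
  $\delta$-system. By Theorem~\ref{corners} with $m=1$ there is a diagonal matrix
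  $D$ of signs $\e_i$ such that $\|W^*P_tDW\|\le7\sqrt\delta\,\lambda(\delta)$ for
  all $t$. For each $t$, with $C$ as in the lemma,
  \[
    M_t^{-1/2}\Big(\sum_{i\le t}\e_iv_iv_i^*\Big)M_t^{-1/2}
    =(P_tVM_t^{-1/2})^*D(P_tVM_t^{-1/2})=4C^*W^*P_tDWC .
  \]
  This has norm at most $\theta$, which is \eqref{relative-bound}.

  For the converse, subtracting two consecutive partial sums gives
  \[
    v_tv_t^*\le\theta(M_t+M_{t-1})\le2\theta M_t .
  \]
  Thus $\ell_t=\|M_t^{-1/2}v_tv_t^*M_t^{-1/2}\|\le2\theta$.
\end{proof}

\section{Notes on Sampling}

Let $\Omega$ be a subset of the torus $\mathbb{T}^m$ of normalized measure
$\delta>0$, and let $\HH$ consist of the functions in $\ell^2(\Z^m)$ whose Fourier
transforms vanish off $\Omega$. It is known from \cite{NOU,Bownik} that the total
energy of such functions can be estimated from a sampling set of density
proportional to $\delta$. Corollary~\ref{partitions} shows that a single sampling
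set also reveals where the energy is located.

Indeed, the projections $v_n$ of the standard basis vectors onto $\HH$ satisfy
$\sum v_nv_n^*=I$, $\|v_n\|^2=\delta$, and $\langle f,v_n\rangle=f(n)$ for
$f\in\HH$. For $1\le j\le m$, order $\Z^m$ by the $j$th coordinate, breaking ties
lexicographically. Every rectangle with sides parallel to the axes is then a box.
Given $0<\gamma<1$, choose $0<c\le1$, depending only on $m$ and $\gamma$, so that
$2^mK_m\sqrt s\,\lambda(s)^m\le\gamma$ whenever $0<s\le c$. Let $r$ be the largest
power of two with $r\delta\le c$, or let $r=1$ if $\delta>c$. Then
$r\ge c/(2\delta)$, and $\Z^m$ is partitioned into $r$ sets $\Lambda$, each of
which satisfies
\[
  \Big|\,r\sum_{n\in\Lambda\cap B}|f(n)|^2-\sum_{n\in B}|f(n)|^2\Big|
  \le\gamma\|f\|^2
\]
for every $f\in\HH$ and every such rectangle $B$, of any size or position.

Theorem~\ref{relative} has a similar consequence for growing graphs. Start with a
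finite connected graph and add edges one at a time. Let $M_t$ be the Laplacian
after $t$ steps, acting on the orthogonal complement of the constants. Then
$\ell_t$ is the effective resistance of the $t$th new edge just after it is added.
If these resistances are at most $\delta$, the new edges can be coloured with two
colours so that the following holds at every time $t$. Deleting the edges of
either colour, and doubling those of the other, gives a Laplacian between
$(1-\theta)M_t$ and $(1+\theta)M_t$, where
$\theta=28\sqrt\delta\,\lambda(\delta)$. Thus a small enough constant bound on the
resistances suffices, however many vertices and edges there are. The colouring
depends on the whole sequence, and we make no claim that it can be chosen as the
edges arrive.

\end{document}
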